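\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\newcommand{\I}{{\scriptscriptstyle\rm I}}
\newcommand{\II}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\K}{{\sf K}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf A short proof of the determinant formulas for form factors
in $GL(3)$-invariant integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

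\begin{abstract}
We give a new proof of the determinant formulas of Pakuliak, Ragoucy and Slavnov for the form
factors of the monodromy matrix entries $T_{ij}(z)$, $|i-j|=1$, in models with $GL(3)$-invariant
$R$-matrix. We translate all Bethe parameters of one vector by the same complex number and apply
Liouville's theorem in this variable. No summation identities are needed.
\end{abstract}

\section{Introduction}

Correlation functions of an integrable model can be expanded in form factors, and the expansion is
useful when the form factors have a compact expression. For $GL(2)$-based models such expressions
follow from Slavnov's determinant for scalar products \cite{Sla89,KitMT99}. For models with $GL(3)$
symmetry, solved by the nested Bethe ansatz \cite{KulR83}, the starting point is Reshetikhin's sum
over partitions of the Bethe parameters \cite{Res86}. Pakuliak, Ragoucy and Slavnov \cite{PakRS14}
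showed that the form factors of $T_{ij}(z)$ with $|i-j|=1$ are nevertheless single determinants.

Two derivations of this result are known to us. The original one evaluates the sum over partitions.
It uses two representations of the highest coefficient and three summation lemmas, and it treats
the terms with and without $r_3(z)$ separately. The zero modes method \cite{PakRS15} obtains the
same form factors as limits of the diagonal ones. The latter come from a twisted scalar product
\cite{BelPRS12b,BelPRS13}, which is computed by a summation of the same kind. The method of linear
systems \cite{BelS19} avoids such summations in rank one, but we do not know of a version that
gives the $GL(3)$ formulas.

Our proof never evaluates the sum. We only read off its poles, which is the classical approach in
the $GL(2)$ case \cite{Kor82,Sla89}. The residues at coinciding parameters of the two vectors are
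known in higher rank too \cite{Res86,HutLPRS18}. The obstacle is that a form factor, as a function
of one Bethe parameter, has further poles where parameters of different levels of the \emph{same}
vector coincide. Recursions for nested models were studied in \cite{PozOK12}, where they were
solved for states with one spin impurity, and in \cite{Whe13}, where they lead to multiple
integrals.

We remove the obstacle by moving all parameters of one vector together. The Bethe equations are
invariant under this translation, and the additional poles are never met. The known residues then
determine the form factor, and it remains to check that the determinant has the same ones. The
device is similar to the complex shift used for scattering amplitudes in \cite{BCFW05}. We also use
the known fact that a form factor depends on $z$ only through a difference of transfer matrix
eigenvalues \cite{PakRS15,HutLPRS16}.

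Section~\ref{S-back} fixes the notation and lists the published formulas on which we rely. They are
all among the inputs of \cite{PakRS14}. Section~\ref{S-res} states the results.
Section~\ref{S-der} contains the proof for $T_{12}$, and section~\ref{S-other} deduces the other
three cases. In appendix~\ref{A-SP} we derive the pole structure of scalar products, and in
appendix~\ref{A-com} we treat vectors that have Bethe parameters in common.

\section{General background}\label{S-back}

\subsection{Generalized $GL(3)$-invariant model}

Fix $c\ne0$ and put $g(x,y)=c/(x-y)$. The $RTT$ relation with $R(x,y)=\mathbf I+g(x,y)\mathbf P$
reads, in components,
\begin{equation}\label{RTT}
[T_{ij}(z),T_{kl}(w)]=g(z,w)\bigl(T_{kj}(w)T_{il}(z)-T_{kj}(z)T_{il}(w)\bigr),
\qquad i,j,k,l=1,2,3.
\end{equation}
The pseudovacuum $|0\rangle$ is annihilated by $T_{ij}$ with $i>j$, its dual $\langle0|$ by $T_{ij}$
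with $i<j$, and $\langle0|0\rangle=1$. We normalize $T(w)$ so that the eigenvalues of $T_{11}(w)$,
$T_{22}(w)$, $T_{33}(w)$ on both vectors are $r_1(w)$, $1$, $r_3(w)$. The matrix $T(w)$ is assumed
holomorphic at all points considered.

In the generalized model the functions $r_1$, $r_3$ are free. In particular, they can take any
prescribed values at finitely many points. For instance, tensor products of evaluation Verma
modules realize all rational $r_1$, $r_3$ equal to $1$ at infinity.

\subsection{Notations}

We use the functions
\begin{equation}\label{fht}
f(x,y)=1+g(x,y),\qquad h(x,y)=\frac{f(x,y)}{g(x,y)}=\frac{x-y+c}{c},\qquad
t(x,y)=\frac{g(x,y)}{h(x,y)}.
\end{equation}
They depend only on $x-y$ and satisfy
\begin{equation}\label{shift}
h(x-c,y)=\frac1{g(x,y)},\qquad f(x-c,y)=\frac1{f(y,x)},\qquad
\frac{f(x,y)}{f(y,x)}=-\frac{h(x,y)}{h(y,x)}.
\end{equation}
A bar denotes a set, and $\bu_k=\bu\setminus u_k$. If a set appears as an argument of $g$, $f$, $h$,
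$r_1$ or $r_3$, the product over this set is meant. We also put
\[
\Delta'(\bar x)=\prod_{j<k}g(x_j,x_k),\qquad \Delta(\bar x)=\prod_{j>k}g(x_j,x_k).
\]
The phrase ``$A\simeq g(x,y)B$ at $x=y=w$'' means that $A/g(x,y)$ is regular at $x=y$ and equals $B$
there, with $w$ denoting the common value.

\subsection{Bethe vectors}

Bethe vectors $\mathbb B^{a,b}(\bu;\bv)$, with $\#\bu=a$ and $\#\bv=b$, and dual vectors
$\mathbb C^{a,b}(\bu;\bv)$ are normalized as in \cite{BelPRS12c,PakRS14}. They are on-shell if
\begin{equation}\label{BE}
r_1(u_k)=\frac{f(u_k,\bu_k)}{f(\bu_k,u_k)}\,f(\bv,u_k),\qquad
r_3(v_k)=\frac{f(\bv_k,v_k)}{f(v_k,\bv_k)}\,f(v_k,\bu)
\end{equation}
for all $k$. As usual, each factor $f$ in \eqref{BE} is assumed finite and non-zero. On-shell vectors
are eigenvectors of $\tr T(x)$ with the eigenvalue
\begin{equation}\label{tau}
\tau(x|\bu,\bv)=r_1(x)f(\bu,x)+f(x,\bu)f(\bv,x)+r_3(x)f(x,\bv).
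\end{equation}
The equations \eqref{BE} say that the residues of $\tau$ at the Bethe parameters vanish.

Throughout the paper $\bu,\bv$ belong to the vector $\mathbb B$ and $\bp,\bq$ to the dual vector
$\mathbb C$. In \cite{PakRS14} these sets are called $\bu^B,\bv^B$ and $\bu^C,\bv^C$.

\subsection{Scalar products and form factors}

The scalar product
$\cS_{a,b}(\bp,\bq|\bu,\bv)=\mathbb C^{a,b}(\bp;\bq)\,\mathbb B^{a,b}(\bu;\bv)$ of generic Bethe
vectors is given by Reshetikhin's formula, recalled in appendix~\ref{A-SP}. It is affine in each of
the values $r_1(u_k)$, $r_1(p_k)$, $r_3(v_k)$, $r_3(q_k)$, with rational coefficients. We need only
the following properties. They go back to \cite{Res86} (see also \cite{BelPRS12a,HutLPRS18}), and we
derive them in that appendix.

\begin{lemma}\label{L-SP}
Regard the Bethe parameters and the values of $r_1$, $r_3$ as independent variables.
\begin{enumerate}
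\item[\rm(i)] The function $\cS_{a,b}/\bigl(g(\bp,\bu)g(\bq,\bv)\bigr)$ is a polynomial divided by a
product of factors $u_i-u_j$, $v_i-v_j$, $h(v_j,u_i)$ and of the same factors formed from $\bp,\bq$.
\item[\rm(ii)] $\cS_{a,b}(\bp+\xi,\bq+\xi|\bu,\bv)=O(\xi^{-a})$ as $\xi\to\infty$, the values of
$r_1$, $r_3$ being fixed.
\item[\rm(iii)] At $p_j=u_k=w$ and at $q_j=v_k=w$, respectively,
\begin{align}
\cS_{a,b}&\simeq g(p_j,u_k)\bigl(r_1(u_k)-r_1(p_j)\bigr)f(\bp_j,w)f(\bu_k,w)\,
\widetilde\cS_{a-1,b}(\bp_j,\bq|\bu_k,\bv),\label{resS1}\\
\cS_{a,b}&\simeq g(q_j,v_k)\bigl(r_3(q_j)-r_3(v_k)\bigr)f(w,\bq_j)f(w,\bv_k)\,
\widehat\cS_{a,b-1}(\bp,\bq_j|\bu,\bv_k).\label{resS2}
\end{align}
The tilde and the hat indicate that $r_1$, $r_3$ are replaced by
\begin{equation}\label{mod}
\begin{aligned}
\tilde r_1(x)&=r_1(x)\frac{f(w,x)}{f(x,w)},&\qquad \tilde r_3(x)&=\frac{r_3(x)}{f(x,w)},\\
\hat r_1(x)&=\frac{r_1(x)}{f(w,x)},&\qquad \hat r_3(x)&=r_3(x)\frac{f(x,w)}{f(w,x)}.
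\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

By (i), statements (ii) and (iii) remain true when an element of $\bu$ equals an element of $\bv$.
Note also that \eqref{mod} cancels exactly the factors containing $w$ in the Bethe equations of the
remaining parameters. Thus, if the original vectors are on-shell, so are the reduced ones in the
modified model.

The form factors are the matrix elements between on-shell vectors,
\[
\cF^{(i,j)}(z|\bp,\bq;\bu,\bv)=\mathbb C^{a',b'}(\bp;\bq)\,T_{ij}(z)\,\mathbb B^{a,b}(\bu;\bv),
\]
where $a'=a+\delta_{i1}-\delta_{j1}$ and $b'=b+\delta_{j3}-\delta_{i3}$. The action of $T_{12}(z)$ on
an arbitrary Bethe vector is \cite{BelPRS12c}
\begin{equation}\label{act}
T_{12}(z)\mathbb B^{a,b}(\bu;\bv)=\sum_{l=1}^{b+1}\frac{f(\bar\eta_l,\eta_l)}{h(z,\eta_l)}\,
\mathbb B^{a+1,b}(\{\bu,z\};\bar\eta_l),\qquad \bar\eta=\{\bv,z\}.
\end{equation}

\subsection{Relations between form factors}

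The antimorphism $T_{ij}(x)\mapsto T_{ji}(x)$ exchanges Bethe vectors with their duals. The
isomorphism $T_{ij}(x)\mapsto T_{4-j,4-i}(-x)$ sends $\mathbb B^{a,b}(\bu;\bv)$ to
$\mathbb B^{b,a}(-\bv;-\bu)$, and likewise for dual vectors \cite{BelPRS12c}. Hence
\begin{align}
\cF^{(i,j)}(z|\bp,\bq;\bu,\bv)&=\cF^{(j,i)}(z|\bu,\bv;\bp,\bq),\label{psi}\\
\cF^{(i,j)}(z|\bp,\bq;\bu,\bv)&=\cF^{(4-j,4-i)}(-z|-\bq,-\bp;-\bv,-\bu)
\Big|_{r_1\leftrightarrow r_3},\label{phi}
\end{align}
where $r_1\leftrightarrow r_3$ means that $r_1(x),r_3(x)$ are replaced by $r_3(-x),r_1(-x)$.

\section{Main results}\label{S-res}

All four form factors are expressed through one function. Let $\bp,\bq,\bu,\bv$ have cardinalities
$a',b',a,b$ with $a'+b=a+b'+1$, and let $\bar x=\{\bu,z,\bq\}$. Put
\begin{align}
\cL(x,p_j)&=(-1)^{a'-1}t(p_j,x)\frac{r_1(x)h(\bp,x)}{f(\bq,x)h(x,\bu)}
+t(x,p_j)\frac{h(x,\bp)}{h(x,\bu)},\label{L}\\
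\cM(x,v_j)&=(-1)^{b-1}t(x,v_j)\frac{r_3(x)h(x,\bv)}{f(x,\bu)h(\bq,x)}
+t(v_j,x)\frac{h(\bv,x)}{h(\bq,x)}.\label{M}
\end{align}
Let $\cN$ be the square matrix with $\cN_{j,k}=\cL(x_k,p_j)$ for $j\le a'$ and
$\cN_{a'+j,k}=\cM(x_k,v_j)$ for $j\le b$. Define
\begin{equation}\label{D}
\cD(z|\bp,\bq;\bu,\bv)=\cH\det\cN,\qquad
\cH=\frac{h(\bar x,\bu)h(\bq,\bar x)}{h(\bq,\bu)}\,\Delta'(\bp)\Delta'(\bv)\Delta(\bar x).
\end{equation}
This function does not depend on the order of the elements in $\bp$, $\bv$ or $\bar x$.

\begin{prop}\label{P-12}
$\cF^{(1,2)}(z|\bp,\bq;\bu,\bv)=\cD(z|\bp,\bq;\bu,\bv)$.
\end{prop}

\begin{prop}\label{P-other}
With the cardinalities appropriate to each operator,
\begin{gather*}
\cF^{(3,2)}(z|\bp,\bq;\bu,\bv)=\cD(z|\bp,\bq;\bu,\bv),\\
\cF^{(2,3)}(z|\bp,\bq;\bu,\bv)=\cD(z|\bu,\bv;\bp,\bq),\qquad
\cF^{(2,1)}(z|\bp,\bq;\bu,\bv)=\cD(z|\bu,\bv;\bp,\bq).
\end{gather*}
\end{prop}

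These are Propositions 3.1--3.3 of \cite{PakRS14}. In the notation used there,
$\cD(z|\bp,\bq;\bu,\bv)$ is $\cH^{(1,2)}\det\cN^{(1,2)}$, and $\cD(z|\bu,\bv;\bp,\bq)$ is
$\cH^{(2,3)}\det\cN^{(2,3)}$.

\medskip
{\sl Remark.} The apparent singularities of \eqref{D} in $z$, and those at $u_k=q_l$ and
$u_k=q_l+c$, are removable. If $u_k=p_j$, the entry $\cL(u_k,p_j)$ means the limit of $\cL(x,p_j)$
as $x\to p_j$, and similarly for $\cM$ if $q_k=v_j$. With these conventions the propositions hold
for all on-shell vectors.

\section{Derivation of the determinant representation}\label{S-der}

In this section $a'=a+1$ and $b'=b$. We write $\cF_{a,b}$ and $\cD_{a,b}$ for the two sides of
Proposition~\ref{P-12}. The Bethe equations express $r_1(u_k)$, $r_1(p_k)$, $r_3(v_k)$, $r_3(q_k)$
through the Bethe parameters. After this substitution $\cF_{a,b}$ and $\cD_{a,b}$ are rational
functions of the independent variables $\bp,\bq,\bu,\bv,z,r_1(z),r_3(z)$. We prove that these
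rational functions are equal.

\subsection{Translation of the dual vector}

For a function $A$ of the above variables, let $A[\xi]$ be the result of the substitution
\[
\bp\to\bp+\xi,\qquad \bq\to\bq+\xi,
\]
all other variables being fixed and generic. The right hand sides of \eqref{BE} depend only on
differences within one vector, so the values $r_1(p_k)$ and $r_3(q_k)$ \emph{do not depend on
$\xi$}. Put
\[
\delta(z)=\tau(z|\bp,\bq)-\tau(z|\bu,\bv).
\]

\begin{lemma}\label{L-main}
Each of the two families $A=\cF$ and $A=\cD$ has the following properties.
\begin{enumerate}
\item[\rm(A)] The ratio $A_{a,b}/\delta(z)$ does not depend on $z$, $r_1(z)$, $r_3(z)$.
\item[\rm(B)] The function $A_{a,b}[\xi]$ can have poles only where $p_j+\xi=u_k$ or $q_j+\xi=v_k$,
or where one of $p_j+\xi$, $q_j+\xi$ equals $z$ or $z-c$.
\item[\rm(C)] At $p_j=u_k=w$ and at $q_j=v_k=w$, respectively,
\begin{align}
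A_{a,b}&\simeq g(p_j,u_k)\bigl(r_1(u_k)-r_1(p_j)\bigr)f(\bp_j,w)f(\bu_k,w)f(z,w)\,
\widetilde A_{a-1,b},\label{res1}\\
A_{a,b}&\simeq g(q_j,v_k)\bigl(r_3(q_j)-r_3(v_k)\bigr)f(w,\bq_j)f(w,\bv_k)f(w,z)\,
\widehat A_{a,b-1}.\label{res2}
\end{align}
On the right the coinciding pair is omitted, and $r_1$, $r_3$ are modified as in \eqref{mod}.
\item[\rm(D)] $A_{a,b}[\xi]\to0$ as $\xi\to\infty$.
\end{enumerate}
\end{lemma}

The lemma is proved in the next two subsections. We first show that it implies the result.

\begin{proof}[Proof of Proposition~\ref{P-12}]
We use induction on $a+b$. For $a=b=0$ we have $r_1(p_1)=1$, and \eqref{RTT} and \eqref{L} give
$\cF_{0,0}=g(p_1,z)(r_1(z)-1)=\cD_{0,0}$.

Let $a+b>0$ and $\Phi=(\cF_{a,b}-\cD_{a,b})/\delta(z)$. By (C) and the induction hypothesis,
$(\cF_{a,b}-\cD_{a,b})[\xi]$ has no poles at $p_j+\xi=u_k$ or $q_j+\xi=v_k$. By (A) we may compute
$\Phi$ with any $z$, $r_1(z)$, $r_3(z)$. Given $\xi_0\in\mathbb C$, choose them so that $\xi_0$ is
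none of the $z$-dependent points in (B) and $\delta(z)[\xi_0]$ is finite and non-zero. This is
possible because the coefficient $f(\bp+\xi_0,z)-f(\bu,z)$ of $r_1(z)$ in $\delta(z)[\xi_0]$ behaves
as $-c/z$ at large $z$. Hence $\Phi[\xi]$ is regular at $\xi_0$, and so it is an entire function.

As $\xi\to\infty$, the function $\delta(z)[\xi]$ tends to $r_1(z)+1+r_3(z)-\tau(z|\bu,\bv)$, which
is generically non-zero since $a+b>0$. Thus $\Phi[\xi]\to0$ by (D), and Liouville's theorem gives
$\Phi=0$.
\end{proof}

This proves the formula for all on-shell vectors with $\bp\cap\bu=\bq\cap\bv=\emptyset$. Indeed, by
Lemma~\ref{L-SP}(i) and \eqref{act}, the rational function $\cF_{a,b}$ is regular at such points for
generic $z$, and the matrix element is holomorphic in $z$. Vectors with common parameters are
reached by a limit, see appendix~\ref{A-com}.

\subsection{Properties of the form factor}

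(A) We repeat the argument of \cite{HutLPRS16}. By \eqref{RTT},
\[
[T_{12}(z),\tr T(w)]=g(z,w)\sum_{k=1}^3\bigl(T_{k2}(w)T_{1k}(z)-T_{k2}(z)T_{1k}(w)\bigr),
\]
which is symmetric in $z$ and $w$. Between on-shell vectors this gives
$\delta(w)\cF_{a,b}(z)=\delta(z)\cF_{a,b}(w)$. Since $r_1$ and $r_3$ are free, this is an identity
of rational functions, and (A) follows.

\smallskip
(B), (D) By \eqref{act},
\begin{equation}\label{FS}
\cF_{a,b}=\sum_{l=1}^{b+1}\frac{f(\bar\eta_l,\eta_l)}{h(z,\eta_l)}\,
\cS_{a+1,b}(\bp,\bq|\{\bu,z\},\bar\eta_l).
\end{equation}
The coefficients do not depend on $\xi$, so Lemma~\ref{L-SP}(i) and (ii) give (B) and (D).

\smallskip
(C) Applying \eqref{resS1} to each term of \eqref{FS} gives \eqref{res1}. At $q_j=v_k=w$ the term
with $\eta_l=v_k$ is regular. In any other term, the coefficient contains $f(w,\eta_l)$, and
\eqref{resS2} supplies $f(w,\bar\eta\setminus\{v_k,\eta_l\})$. Their product is $f(w,\bv_k)f(w,z)$
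for every $l$, and \eqref{res2} follows.

\subsection{Properties of the determinant}\label{SS-det}

We begin by rewriting \eqref{D}. The prefactor is
\begin{equation}\label{H}
\cH=f(z,\bu)f(\bq,z)f(\bq,\bu)\,h(\bu,\bu)h(\bq,\bq)\,
\Delta(\bu)\Delta(\bq)\Delta'(\bp)\Delta'(\bv).
\end{equation}
The rows of $\cN$ are conveniently labelled by polynomials. For a polynomial $\pi$ put
\begin{align}
\cL_\pi(x)&=\frac1{h(x,\bu)}\Bigl\{\pi(x)f(x,\bp)-\pi(x+c)
+\frac{r_1(x)}{f(\bq,x)}\bigl(\pi(x)f(\bp,x)-\pi(x-c)\bigr)\Bigr\},\label{Lpi}\\
\cM_\pi(x)&=\frac1{h(\bq,x)}\Bigl\{\pi(x)f(\bv,x)-\pi(x-c)
+\frac{r_3(x)}{f(x,\bu)}\bigl(\pi(x)f(x,\bv)-\pi(x+c)\bigr)\Bigr\}.\label{Mpi}
\end{align}
These expressions are linear in $\pi$. If $\pi(x)$ is proportional to $1/g(x,\bar y)$ for some set
$\bar y$, then
\begin{equation}\label{pish}
\pi(x+c)=\pi(x)f(x,\bar y),\qquad \pi(x-c)=\pi(x)f(\bar y,x).
\end{equation}
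Taking $\bar y=\bp_j$ and $\bar y=\bv_j$ we find
\begin{equation}\label{rows}
\cL(x,p_j)=\cL_{\ell_j}(x),\quad \ell_j(x)=\frac1{g(x,\bp_j)};\qquad
\cM(x,v_j)=\cM_{m_j}(x),\quad m_j(x)=\frac1{g(\bv_j,x)}.
\end{equation}
The $\ell_j$ and the $m_j$ are Lagrange bases of the polynomials of degree $\le a$ and of degree
$<b$, respectively. Note that the term with $r_1(x)$ is absent for $x\in\bq$, and the term with
$r_3(x)$ is absent for $x\in\bu$.

\medskip
(A) We use a relation between the rows, of the type found in \cite{BelPRS12b}. The polynomial
$\pi(x)=1/g(x,\bu)$ has degree $a$, and $\rho(x)=1/g(\bq,x)-1/g(\bv,x)$ has degree $<b$. By
\eqref{pish}, the second term of $\rho$ does not contribute to $\cM_\rho$, and
\begin{equation}\label{kernel}
\cL_\pi(x)-\cM_\rho(x)=\frac{\delta(x)}{f(x,\bu)f(\bq,x)}.
\end{equation}
At $x\in\bu$ and $x\in\bq$ the right hand side vanishes, because the denominator has a pole while
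the residue of $\delta$ is zero by the Bethe equations. The left hand side is a combination of the
rows of $\cN$ with coefficients independent of $z$, and the coefficient $\pi(p_1)/\ell_1(p_1)$ of
the first row is non-zero. Replace the first row by this combination. Its only non-zero entry is
then in the column $x=z$. Hence $\det\cN$ equals $\delta(z)/\bigl(f(z,\bu)f(\bq,z)\bigr)$ times a
function of the Bethe parameters alone, and (A) follows from \eqref{H}.

\medskip
(B) By \eqref{H}--\eqref{Mpi}, we only have to exclude poles at $u_k=q_l$ and at $u_k=q_l+c$. Write
$u=u_k$ and $q=q_l$.

At $u=q$ the prefactor has a simple pole and the entries of $\cN$ are regular. The columns $x=u$ and
$x=q$ coincide, since the terms with $r_1$ and $r_3$ vanish in both. Thus $\cD_{a,b}$ is regular.

At $u=q+c$ the prefactor has a simple zero, and these two columns have simple poles. It suffices to
show that their residues are proportional. Multiply both columns by $h(q,u)$ and set $u=q+c$. By
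\eqref{shift}, the entries in a row $\cL_\pi$ become $\pi(u)f(\bp,u)-\pi(q)$ times $\alpha_1$ (column
$u$) or $\beta_1$ (column $q$). The entries in a row $\cM_\pi$ become $\pi(u)f(\bv,u)-\pi(q)$ times
$\alpha_2$ or $\beta_2$. Here
\[
\begin{aligned}
\alpha_1&=-\frac{r_1(u)f(q,\bq_l)}{h(u,\bu_k)},&\qquad \beta_1&=-f(q,\bp)g(u,\bu_k),\\
\alpha_2&=g(\bq_l,q),&\qquad \beta_2&=\frac{r_3(q)f(\bu_k,u)}{h(\bq_l,q)f(\bv,u)}.
\end{aligned}
\]
The Bethe equations for $u$ and for $q$ give the required proportionality:
\[
\frac{\beta_1}{\alpha_1}=\frac{f(q,\bp)f(\bu_k,u)}{f(q,\bq_l)f(\bv,u)}=\frac{\beta_2}{\alpha_2}.
\]

(C) By symmetry it is enough to consider $p_1=u_1$ and $q_b=v_b$. In each case a single corner entry
of $\cN$ is singular.

Let $p_1=u_1=w$. Using the Bethe equation for $p_1$, we obtain from \eqref{L} and \eqref{H}
\begin{equation}\label{corner1}
\begin{aligned}
\cL(u_1,p_1)&\simeq g(p_1,u_1)\bigl(r_1(u_1)-r_1(p_1)\bigr)
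\frac{(-1)^ah(\bp_1,w)}{f(\bq,w)h(w,\bu_1)},\\
\cH_{a,b}/\cH_{a-1,b}&=f(z,w)f(\bq,w)f(\bu_1,w)\,h(w,\bu_1)g(w,\bp_1).
\end{aligned}
\end{equation}
The product of these two expressions is the coefficient in \eqref{res1}. In the complementary minor
the dependence on $w$ is absorbed by passing to $\tilde r_1$, $\tilde r_3$. The sign in the last
identity of \eqref{shift} accounts for the change of $(-1)^{a'-1}$. This proves \eqref{res1}.

Let $q_b=v_b=w$. Using the Bethe equation for $v_b$, we obtain in the same way
\begin{equation}\label{corner2}
\begin{aligned}
\cM(q_b,v_b)&\simeq g(q_b,v_b)\bigl(r_3(q_b)-r_3(v_b)\bigr)
\frac{(-1)^{b-1}h(w,\bv_b)}{f(w,\bu)h(\bq_b,w)},\\
\cH_{a,b}/\cH_{a,b-1}&=f(w,z)f(w,\bu)f(w,\bq_b)\,h(\bq_b,w)g(\bv_b,w).
\end{aligned}
\end{equation}
The product is the coefficient in \eqref{res2}, and the complementary minor is the reduced matrix
with $\hat r_1$, $\hat r_3$. This proves \eqref{res2}.

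\medskip
(D) By \eqref{H}, $\cH[\xi]$ is bounded at infinity. The rows of $\cN[\xi]$ are labelled by the bases
$\ell_j(x-\xi)$ and $m_j(x)$. A translation of $x$ acts on polynomials of bounded degree with
determinant $1$. Therefore, at the cost of a factor independent of $\xi$, we may pass to the bases
$x^n$, $0\le n\le a$, and $(x-\xi)^n$, $0\le n<b$. Every factor $f$ in \eqref{Lpi}, \eqref{Mpi} now
either does not depend on $\xi$ or tends to $1$. The entries thus behave as follows:
\[
\begin{array}{l|cc}
 & x\in\{\bu,z\} & x\in\bq+\xi\\ \hline
\cL_\pi,\quad \pi=x^n & O(1) & O(\xi^{n-a})\\
\cM_\pi,\quad \pi=(x-\xi)^n & O(\xi^{n-b}) & O(1)
\end{array}
\]
All entries are bounded, and the lower left block tends to zero. In the upper left block, which is
square, the row $\pi=1$ tends to zero as well, because $f(x,\bp+\xi)$ and $f(\bp+\xi,x)$ tend to
$1$. Hence $\det\cN[\xi]\to0$. This completes the proof of Lemma~\ref{L-main}.

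\section{Other form factors}\label{S-other}

Combining \eqref{psi} and \eqref{phi} with Proposition~\ref{P-12}, we get
\[
\cF^{(3,2)}(z|\bp,\bq;\bu,\bv)=\cD(-z|-\bv,-\bu;-\bq,-\bp)\Big|_{r_1\leftrightarrow r_3}.
\]
On the right, list each of the four sets in reverse order. Changing the sign of both arguments of
$g$, $f$, $h$ or $t$ is the same as exchanging them. Therefore the substitution leaves $\cH$
unchanged and interchanges \eqref{L} with \eqref{M}. The resulting matrix is $\cN$ with both its
rows and its columns in reverse order, so the right hand side equals $\cD(z|\bp,\bq;\bu,\bv)$.

Finally, \eqref{psi} gives $\cF^{(2,3)}$ from $\cF^{(3,2)}$ and $\cF^{(2,1)}$ from $\cF^{(1,2)}$.
This proves Proposition~\ref{P-other}.

\section*{Conclusion}

We have proved the determinant formulas of \cite{PakRS14} by comparing the poles of two rational
functions of one variable, the relative position of the two sets of Bethe parameters. The argument
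separates the roles of the Bethe equations. Those for $\bp$ and $\bv$ produce the residues of the
determinant, while those for $\bu$ and $\bq$ remove its spurious poles and fix its dependence on $z$.

The translation itself does not depend on the rank, and the residues of scalar products are known
for $\mathfrak{gl}(m|n)$ \cite{HutLPRS18}. One may therefore hope to characterize form factors in
the same way for $GL(N)$ with $N>3$. The present argument does not tell whether they are
determinants, but it would offer a direct test of any proposed formula.

\appendix

\section{Poles of the scalar product}\label{A-SP}

Here we prove Lemma~\ref{L-SP}. Reshetikhin's formula \cite{Res86} is
\begin{multline}\label{Resh}
\cS_{a,b}=\sum r_1(\bu_\I)r_1(\bp_\II)r_3(\bv_\I)r_3(\bq_\II)\,
f(\bp_\I,\bp_\II)f(\bu_\II,\bu_\I)f(\bq_\II,\bq_\I)f(\bv_\I,\bv_\II)\\
\times\frac{f(\bq_\I,\bp_\I)f(\bv_\II,\bu_\II)}{f(\bq,\bp)f(\bv,\bu)}\,
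Z(\bp_\II;\bu_\II|\bq_\I;\bv_\I)\,Z(\bu_\I;\bp_\I|\bv_\II;\bq_\II).
\end{multline}
Each of the four sets is split into two subsets, with $\#\bp_\I=\#\bu_\I$ and $\#\bq_\I=\#\bv_\I$.
For $\#\bar t=\#\bar x=a$ and $\#\bar s=\#\bar y=b$, the highest coefficient is
\cite{Whe12,BelPRS12a}
\begin{equation}\label{Z}
Z(\bar t;\bar x|\bar s;\bar y)=(-1)^b\sum
\K_b(\bar s-c|\bar\omega_\I)\,\K_a(\bar\omega_\II|\bar t)\,\K_b(\bar y|\bar\omega_\I)\,
f(\bar\omega_\I,\bar\omega_\II),
\end{equation}
where $\bar\omega=\{\bar s,\bar x\}$ is split into subsets of $b$ and $a$ elements, and
\[
\K_n(\bar x|\bar y)=\Delta'(\bar x)\Delta(\bar y)h(\bar x,\bar y)\det t(x_j,y_k)
\]
is the Izergin determinant. We use its classical properties \cite{Kor82,Ize87}. The ratio
$\K_n(\bar x|\bar y)/g(\bar x,\bar y)$ is a polynomial of degree $<n$ in each variable, symmetric in
each set. Moreover,
\begin{gather}
\K_n(\bar x|\bar y)\simeq g(x_j,y_k)f(\bar x_j,w)f(w,\bar y_k)\,\K_{n-1}(\bar x_j|\bar y_k)
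\qquad\text{at }x_j=y_k=w,\label{K1}\\
\K_{n+1}(\{\bar x,w-c\}|\{\bar y,w\})=-\K_n(\bar x|\bar y).\label{K2}
\end{gather}

(i) In \eqref{Z} the poles at $\omega_i=\omega_j$ cancel between partitions that differ by the
exchange of these two elements. The first factor could have a pole at $\omega_i=s_j-c$ with
$\omega_i\in\bar\omega_\I$. If $s_j\in\bar\omega_\I$, this pole is absent by \eqref{K2}. Otherwise
it is cancelled by the zero of $f(\omega_i,s_j)$. Thus $Z$ has only simple poles, at $x_j=t_k$,
$y_j=s_k$, $s_j=t_k$ and $y_j=x_k$. Consequently, a term of \eqref{Resh} acquires at most one simple
pole at $v_j=u_k$, and this pole is cancelled by $1/f(\bv,\bu)$. The same holds at $q_j=p_k$, and
(i) follows.

\smallskip
(ii) By the degree bound, $\K_n=O(\xi^{-m})$ if $m$ elements of one of its sets are shifted by
$\xi$. Shift $\bar x$ and $\bar y$ in \eqref{Z} by $\xi$. Each $x_j$ enters exactly one of the first
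two factors, so their product is $O(\xi^{-a})$. The third factor is bounded, because by translation
invariance we may instead shift the elements of $\bar s\cap\bar\omega_\I$ by $-\xi$. The last factor
is bounded too. Thus $Z=O(\xi^{-a})$, and the same is true if $\bar t$ and $\bar s$ are shifted
instead. The coefficients in \eqref{Resh} do not depend on $\xi$, which gives (ii).

\smallskip
(iii) The pole of \eqref{Z} at $x_j=t_k=w$ comes from the terms with $x_j\in\bar\omega_\II$, and the
pole at $y_j=s_k=w$ from those with $s_k\in\bar\omega_\I$. By \eqref{K1} and \eqref{K2},
\begin{align*}
Z&\simeq g(x_j,t_k)f(\bar x_j,w)f(w,\bar t_k)f(\bar s,w)\,Z(\bar t_k;\bar x_j|\bar s;\bar y),\\
Z&\simeq g(y_j,s_k)f(\bar y_j,w)f(w,\bar s_k)f(w,\bar x)\,Z(\bar t;\bar x|\bar s_k;\bar y_j).
\end{align*}
A term of \eqref{Resh} is singular at $p_j=u_k=w$ only if both parameters lie in the subsets
${\rm I}$ or both lie in the subsets ${\rm II}$. Fix partitions of the remaining parameters. The two
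possibilities give the corresponding term of $\cS_{a-1,b}$ multiplied by
\[
g(p_j,u_k)\,\frac{f(\bp_\I,w)f(w,\bp_\II)f(w,\bu_\I)f(\bu_\II,w)}{f(\bq_\II,w)f(\bv_\I,w)}
\]
and by $r_1(u_k)$ or $-r_1(p_j)$, respectively. After $f(\bp_j,w)f(\bu_k,w)$ is taken out of the
fraction, the rest turns $r_1,r_3$ into $\tilde r_1,\tilde r_3$. This is \eqref{resS1}. At
$q_j=v_k=w$ the multiplier is
\[
g(q_j,v_k)\,\frac{f(w,\bq_\I)f(\bq_\II,w)f(\bv_\I,w)f(w,\bv_\II)}{f(w,\bp_\II)f(w,\bu_\I)}
\]
times $-r_3(v_k)$ or $r_3(q_j)$, which gives \eqref{resS2} in the same way.

\section{Vectors with common Bethe parameters}\label{A-com}

Consider on-shell vectors with $p_i=u_i$ for $i\le m$, $q_i=v_i$ for $i\le n$, and no other
coincidences between $\bp$ and $\bu$ or between $\bq$ and $\bv$. Let $z$ be generic. Following the
treatment of norms in \cite{Kor82}, we take
\[
X_i=g(p_i,u_i)\bigl(r_1(u_i)-r_1(p_i)\bigr),\quad i\le m,\qquad
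Y_i=g(q_i,v_i)\bigl(r_3(q_i)-r_3(v_i)\bigr),\quad i\le n,
\]
as independent variables in place of $r_1(u_i)$ and $r_3(q_i)$. The values of $r_1$, $r_3$ at the
other Bethe parameters are still given by \eqref{BE}.

In these variables $\cF_{a,b}$ and $\cD_{a,b}$ are regular near the given point. For $\cF_{a,b}$
this holds because \eqref{res1} and \eqref{res2} were derived without the Bethe equations. For
$\cD_{a,b}$, the formulas \eqref{corner1} and \eqref{corner2} used only the equations for $p_i$ and
$v_i$. The cancellations at $u_k-q_l\in\{0,c\}$ used only those for $u_k$ and $q_l$, and neither
member of such a pair can be a common parameter, since the factors in \eqref{BE} are finite and
non-zero. At the given point, the values of the two functions for $X_i=-c\,r_1'(u_i)$ and
$Y_i=c\,r_3'(v_i)$ are the two sides of Proposition~\ref{P-12}.

We show by induction on $a+b$ that at this point $\cF_{a,b}=\cD_{a,b}$ for all $X_i$, $Y_i$. Both
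functions are affine in each of these variables. The coefficients are given by \eqref{res1} and
\eqref{res2}, so they agree by the induction hypothesis. Hence the difference does not depend on
$X_i$, $Y_i$.

Now leave the given point along a generic straight line, and define all values of $r_1$, $r_3$ at
the Bethe parameters by \eqref{BE}. Along the line the difference is zero by section~\ref{S-der}.
The functions $r_1(u_i)-r_1(p_i)$ and $r_3(q_i)-r_3(v_i)$ are regular on the line near the given
point and vanish there, so $X_i$ and $Y_i$ have finite limits. The difference therefore vanishes for
one set of values of $X_i$, $Y_i$, and hence for all.

\end{document}
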